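# Universal quantum computation in the quench dynamics of lattice gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulation of gauge theories is motivated by the belief that their real-time dynamics are classically intractable. We prove the worst-case form of this belief. Consider the untruncated Kogut–Susskind Hamiltonian with gauge group U(1) or SU($N$), in $(2+1)$ or $(3+1)$ dimensions, at any fixed coupling, with or without staggered fermions. We show that predicting a measurement on one link after a quench from a gauge-invariant electric-basis state is BQP-complete. This includes lattice quantum chromodynamics. The Hamiltonian is homogeneous and time independent, and the computation is specified entirely by the initial electric flux. The fields and times are polynomial in the size of the computation. The result holds at fixed lattice spacing and makes no claim about the continuum limit.

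## I. Introduction

Matter in a collider, or in the early universe, spends its most informative moments far from equilibrium. Its evolution is governed by gauge theories, and no classical method is known that follows this evolution efficiently in general. Quantum computers are expected to succeed here. Is there a real gap between classical and quantum computers for this task, or has the right classical algorithm simply not been found?

Halimeh, Mueller, Knolle, Papić, and Davoudi review the field in Ref. [1]. They note that the classical hardness of thermalization is suspected but unproven, and they close by calling for a rigorous case of quantum advantage in nonequilibrium gauge-theory dynamics. We provide such a case for the Kogut–Susskind Hamiltonian [2] itself.

The upper bound is well understood. Lattice gauge theories (LGTs) can be simulated in quantum polynomial time [3–5], now at nearly linear cost in spacetime volume for every SU($N$) [6], and with increasingly tight electric-field cutoffs [7]. The known lower bounds concern other problems. The closest is that of Jordan, Krovi, Lee, and Preskill [8], who show BQP-completeness for a scalar field theory. They use spacetime-dependent external sources and a coupling that shrinks with the circuit, and they assume that perturbation theory remains valid in the presence of the sources. BQP-completeness is also known for certain complex-weight partition functions of the $\mathbb Z_2$ LGT [9], for translation-invariant Hamiltonians designed for the purpose [10–12], for interacting particles on designed graphs [13], and for subsystem dynamical phase transitions of general local Hamiltonians [14]. To our knowledge, no such result is known for the dynamics of a fixed Kogut–Susskind Hamiltonian.

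The difficulty is that this Hamiltonian has nothing to tune. Our starting point is the observation of Ciavarella, Bauer, and Halimeh [15] that large electric fields fragment its Hilbert space. They suggest that the dynamics at high energy density freeze and become easy to simulate. We find that the slow processes which survive can be programmed. The problem and the theorem are stated in Sec. II, and the proof has three steps.

⋄ A large uniform electric field makes the theory *Abelian*. It freezes the fermions and reduces SU($N$) to its maximal torus (Sec. III).

⋄ A weaker, patterned field produces *constrained hopping*. Single flux loops move along prescribed tracks and can block one another (Sec. IV).

⋄ Suitable tracks perform a *quantum computation*. The system oscillates between two states at a frequency proportional to the output amplitude of a chosen circuit (Sec. V).

## II. Overview of the theoretical framework and the main result

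### A. Kogut–Susskind theories and their flux states

We work on a periodic cubic lattice of even side $L$ in $d=2$ or $3$ spatial dimensions, with unit spacing. Links $l$ point along the positive axes. The Hamiltonian is

$$
\hat H=\frac{g^2}{2}\sum_l\hat E_l^2-\frac1{2g^2}\sum_p\mathrm{Tr}\big(\hat U_p+\hat U_p^\dagger\big)+\hat H_{\rm hop}+\hat H_m. \tag{1}
$$

Here $\hat H_{\rm hop}$ and $\hat H_m$ are the usual hopping and mass terms for a fixed number, possibly zero, of staggered fermion flavors in the fundamental representation. The coupling $g>0$ and the masses are arbitrary fixed rational numbers. Constants denoted $C$, or implied by $O(\cdot)$, depend only on these fixed data, on $d$, and on the gauge group.

*Weights:* Let $e_1,\dots,e_N$ be the weights of the fundamental representation of SU($N$), with

$$
(e_i,e_i)=1,\qquad (e_i,e_j)=-\frac1{N-1}\quad(i\ne j).
$$

On the irreducible representation (irrep) $V_\lambda$ of highest weight $\lambda$, one has $\hat E^2=c\,(|\lambda+\rho|^2-|\rho|^2)$, where $\rho$ is the Weyl vector and $c=(N-1)/2N$. For U(1) the weights are integers, and we set $N=e_1=c=1$ and $\rho=0$.

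Write $e=e_1$, and let $S$ be the set $\{\pm e_1,\dots,\pm e_N\}$. We fix a strictly dominant weight $\gamma$ for which the numbers $(\gamma,s)$, $s\in S$, are distinct and nonzero. This excludes only finitely many hyperplanes. For U(1), take $\gamma=1$.

*Flux states:* Assign a dominant weight $\lambda_l$ to each link so that the field is divergence-free: at every site $x$, the incoming weights and the outgoing weights have the same sum $\Lambda_x$. Let $v_\lambda$ be a unit highest-weight vector. Let $\iota_{\rm out}$ be the isometric embedding of $V_{\Lambda_x}$ into the product of the outgoing irreps that maps $v_{\Lambda_x}$ to $\bigotimes v_{\lambda_l}$, and define $\iota_{\rm in}$ likewise. The flux state $|\boldsymbol\lambda\rangle$ is the spin network with intertwiners

$$
I_x=(\dim V_{\Lambda_x})^{-1/2}\,\iota_{\rm out}\,\iota_{\rm in}^\dagger, \tag{2}
$$

and with the fermions in the staggered vacuum. Each link contributes its representation matrix times $(\dim V_{\lambda_l})^{1/2}$. By Schur orthogonality, the norm of any spin network is then the product of the Hilbert–Schmidt norms of its intertwiners.

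Flux states are normalized electric-basis states, and they satisfy Gauss's law without static charges. For U(1) they are the ordinary electric-field eigenstates.

### B. The quench problem

The input consists of $L$, a flux state $|\boldsymbol\lambda\rangle$, a link $\ell$, and an integer time $t$, with all numbers written in unary. Let $P(t)$ be the probability that, in the state $e^{-i\hat Ht}|\boldsymbol\lambda\rangle$, the link $\ell$ carries an irrep other than $\lambda_\ell$. The task is to decide whether $P(t)\ge2/3$ or $P(t)\le1/3$, given that one of these holds.

**Theorem.** *For $d\in\{2,3\}$, gauge group U(1) or SU($N$) with $N\ge2$, and every fixed choice of coupling, flavors, and masses, the quench problem is BQP-complete. The same holds with $P(t)$ replaced by the Loschmidt echo $|\langle\boldsymbol\lambda|e^{-i\hat Ht}|\boldsymbol\lambda\rangle|^2$.*

Thus a quantum computer predicts these quantities in polynomial time, and a classical computer cannot unless BPP = BQP.

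From now on we measure energy in units of $cg^2$, which rescales time by a constant. We repeatedly use Duhamel's inequality. For a bounded map $F$ and $\chi(t)=e^{-i\hat H't}\chi$, it reads

$$
\big\|e^{-i\hat Ht}F\chi-F\chi(t)\big\|\le\int_0^t\big\|(\hat HF-F\hat H')\chi(t')\big\|\,dt'. \tag{3}
$$

## III. Abelian dynamics in non-Abelian gauge theories

Large representations behave classically, with highest-weight vectors playing the role of coherent states [16]. A large electric field should therefore single out a color frame at every site. In this Section we make that expectation quantitative inside the gauge-invariant Hilbert space.

### A. The Abelian theory

Let $\partial p$ be the link field equal to $+1$ on the two links that plaquette $p$ traverses forward and $-1$ on the other two. On weight-valued link fields $n$, define

$$
\hat H_{\rm Ab}=\frac12\sum_l|\hat n_l|^2-w\sum_p\sum_{s\in S}\hat T_{p,s},\qquad \hat T_{p,s}|n\rangle=|n+s\,\partial p\rangle. \tag{4}
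$$

Here $w=1/(2cg^4)$, except for SU(2), where $e_2=-e_1$ and $w$ is twice this value.

Fix a small constant $\theta>0$. For an integer $M$, let $W|n\rangle$ be the flux state with $\lambda_l=M\gamma+n_l$ if $\max_l|n_l|\le\theta M$, and zero otherwise.

**Lemma 1.** *Let $n$ be divergence-free with $\max_l|n_l|\le n_0$, and let $M\ge C(1+n_0^2)$. Up to a global phase in the second term,*

$$
\big\|e^{-i\hat Ht}W|n\rangle-We^{-i\hat H_{\rm Ab}t}|n\rangle\big\|\le\frac{CL^{2d}(1+t)(1+t+n_0)}{\sqrt M}. \tag{5}
$$

### B. The plaquette operator at large flux

We first show that, for the weights in the range of $W$,

$$
\mathrm{Tr}\,\hat U_p\,|\boldsymbol\lambda\rangle=\sum_{i=1}^N|\boldsymbol\lambda+e_i\partial p\rangle+O(M^{-1/2}). \tag{6}
$$

For U(1) this is exact. For SU($N$) and small $\theta$, the components $\lambda^1>\dots>\lambda^N$ of each $\lambda_l$ and $\Lambda_x$ have gaps of order $M$. By Weyl's dimension formula, adding $\pm e_i$ changes any dimension by a factor $1+O(1/M)$.

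*Adding one color index:* Let $\xi_i$ be the standard basis of $\mathbb C^N$, and let $C_i:V_{\lambda+e_i}\to V_\lambda\otimes\mathbb C^N$ be the Clebsch–Gordan isometries. In terms of the U($N$) generators $E_{jk}$, the operator $X=\sum_{jk}E_{jk}\otimes E_{kj}$ equals $\lambda^i-i+1$ on the range of $C_i$. Moreover,

$$
X(v_\lambda\otimes\xi_i)=\lambda^i\,v_\lambda\otimes\xi_i+\sum_{j<i}E_{ij}v_\lambda\otimes\xi_j,
\qquad \|E_{ij}v_\lambda\|^2=\lambda^j-\lambda^i.
$$

So $v_\lambda\otimes\xi_i$ is an eigenvector up to a residual $O(\sqrt M)$, while the eigenvalues are separated by gaps of order $M$. Its component outside the range of $C_i$ is therefore $O(M^{-1/2})$. The component inside has weight $\lambda+e_i$, the highest weight of that summand. With a suitable phase for $C_i$,

$$
v_\lambda\otimes\xi_i=C_i\,v_{\lambda+e_i}+O(M^{-1/2}). \tag{7}
$$

The same argument applies to the conjugate representation, with isometries $\bar C_i$ and weights $\lambda-e_i$.

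*The four corners:* Multiplication by $\mathrm{Tr}\,U_p$ gives a sum of $N^4$ spin networks, with one color $i$ chosen on each link of $p$. Each term has a prefactor $1+O(1/M)$ from the dimensions, and only its four corner intertwiners change. We claim that a corner whose links have colors $i$ and $j$ gives $\delta_{ij}$ times the intertwiner (2) of the new flux, up to $O(M^{-1/2})$ in Hilbert–Schmidt norm.

We use Schur's lemma in the following form: the operator norm of an intertwiner defined on an irrep equals the norm of its value on the highest-weight vector. Primes refer to the new flux.

At the corner with two outgoing links, the new intertwiner is $(\dim V_{\Lambda_x})^{-1/2}\,Y\iota_{\rm in}^\dagger$, where

$$
Y=(C_i^\dagger\otimes\bar C_j^\dagger)\Big(\iota_{\rm out}\otimes\sum_k\xi_k\otimes\bar\xi_k\Big).
$$

Evaluating on $v_{\Lambda_x}$ with Eq. (7) gives $Y=\delta_{ij}\iota'_{\rm out}+O(M^{-1/2})$. Since $Y$ has rank at most $\dim V_{\Lambda_x}$, the claim follows. The corner with two incoming links is the adjoint case.

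At a corner with one incoming and one outgoing link, the new intertwiner is $C_j^\dagger(I_x\otimes1)C_i$, or the same expression with $\bar C$. Inserting $1=\sum_kC_kC_k^\dagger$ on $V_{\Lambda_x}\otimes\mathbb C^N$ turns it into

$$
(\dim V_{\Lambda_x})^{-1/2}\sum_kY^{\rm out}_{jk}\,(Y^{\rm in}_{ik})^\dagger,
\qquad Y^{\rm out}_{jk}=C_j^\dagger(\iota_{\rm out}\otimes1)C_k,
$$

with $Y^{\rm in}$ defined likewise. Evaluating on $v_{\Lambda_x+e_k}$ gives $Y^{\rm out}_{jk}=\delta_{jk}\iota'_{\rm out}+O(M^{-1/2})$, and similarly for $Y^{\rm in}_{ik}$. The $k$th term has rank at most $\dim V_{\Lambda_x+e_k}$, so the claim follows again.

Only terms with four equal colors survive, which proves Eq. (6). The same proof applies to $\mathrm{Tr}\,\hat U_p^\dagger$. Each assignment of irreps receives error terms from at most $N^4$ fields $\boldsymbol\lambda$, so the estimate also holds in operator norm.

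### C. Freezing the fermions

Let $\hat H_0$ be the electric plus mass term of $\hat H$, and let $\hat V$ and $\hat V_{\rm Ab}$ be the plaquette terms of Eqs. (1) and (4). Plaquette moves conserve $\sum_ln_l$. Hence $W|n\rangle$ is an eigenvector of $\hat H_0$ with eigenvalue $E_n=\frac12\sum_l|n_l|^2+\text{const}$. We subtract this constant from $\hat H$.

A fermion hop changes one $\lambda_l$ by $\pm e_i$. It therefore changes $\hat H_0$ by $\pm M(\gamma,e_i)+O(\theta M)+O(1)$, which is of order $M$ for small $\theta$. The map

$$
Z|n\rangle=-(\hat H_0-E_n)^{-1}\hat H_{\rm hop}W|n\rangle
$$

is thus a sum of $O(L^d)$ terms of norm $O(1/M)$. By construction,

$$
\hat H(W+Z)-(W+Z)\hat H_{\rm Ab}=(\hat VW-W\hat V_{\rm Ab})+(\hat V+\hat H_{\rm hop})Z-Z\hat V_{\rm Ab}. \tag{8}
$$

The terms containing $Z$ are $O(L^{2d}/M)$. Let $Q$ project onto fields with $\max_l|n_l|>\theta M-1$. By Eq. (6), the first bracket applied to a unit vector $\chi$ is $O(L^dM^{-1/2}+L^d\|Q\chi\|)$.

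The commutator $[\hat H_{\rm Ab},|\hat n_l|]$ has norm $O(1)$. For $\chi(t)=e^{-i\hat H_{\rm Ab}t}|n\rangle$ this gives $\big\||\hat n_l|\chi(t)\big\|\le n_0+Ct$, and so

$$
\|Q\chi(t)\|\le CL^d(n_0+t)/M. \tag{9}
$$

Equation (3) with $F=W+Z$ now proves Lemma 1. ∎

## IV. Constrained hopping in gauge theories

In the Abelian theory, a plaquette move is far from resonance when the curl of the electric field is large. Two neighboring plaquettes with equal curls can still exchange a unit of flux at second order. The mechanism is that of Kapitza's pendulum [17] and of correlated hopping in tilted lattices [18]. Here we use it to draw tracks on the lattice.

### A. Tracks and their effective Hamiltonian

We regard the equally oriented plaquettes of the plane $x_3=0$ as sites of a square grid. A *layout* is a set of *active* sites, partitioned into *tracks*, with an integer offset $b_p$ on each site and a label $\kappa\in\{1,K\}$ on each track. Call an active site *exposed* if it has an inactive neighbor that touches no other active site. We impose two conditions.

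**(T1)** Offsets satisfy $|b_p|\le21N$. Neighboring active sites have $|b_p-b_q|\le1$ within a track and $|b_p-b_q|\ge19N$ between tracks. Each active site touches at most one track other than its own.

**(T2)** Every active site $p$ has a neighbor $q$ such that all active sites other than $p$, among $q$ and the neighbors of $q$, are exposed.

A *configuration* $h$ places one particle on each track, with occupations $h_p\in\{0,1\}$. Its energy is

$$
D(h)=\sum_pb_ph_p-\sum_{\langle p,q\rangle}h_ph_q. \tag{10}
$$

Let $\hat H_{\rm eff}$ move one particle to a neighboring site of its own track, with amplitude $-J/\kappa^2$, whenever the move conserves $D$.

**Lemma 2.** *Consider a layout obeying (T1) and (T2), with $K\ge C$, and an integer $\Omega\ge C(K+L^4)$. One can compute in polynomial time a divergence-free field $\bar n$ of size $O(\Omega^3)$ with the following property. Identify $|h\rangle$ with $|\bar n+\sum_ph_p\,e\,\partial p\rangle$, and set $J=w^2/[\Omega(\gamma,e)]^2$. Up to a global phase in the second term,*

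$$
\big\|e^{-i\hat H_{\rm Ab}t}|h\rangle-e^{-i\hat H_{\rm eff}t}|h\rangle\big\|\le CL^{2d}\Big(\frac1\Omega+\frac t{\Omega^3}\Big). \tag{11}
$$

### B. The background field

Let $\omega_p=\sum_l(\partial p)_l\,\bar n_l$ be the curl. We construct $\bar n$ so that

$$
\begin{aligned}
\omega_p&=\Omega\kappa_p\gamma+b_pe&&\text{on active plaquettes},\\
|(\omega_p,s)|&\ge\Omega^2/C\quad\text{for all }s\in S&&\text{on all other plaquettes}.
\end{aligned}\tag{12}
$$

A field $\sum_p\phi_p\,\partial p$ in the plane is divergence-free. Its curl there is $\Delta\phi$, where $(\Delta\phi)_p=4\phi_p-\sum_{q\sim p}\phi_q$.

*Prescribing the curl on active sites:* For an exposed site $p$, put $\phi=-1$ on the neighbor that exposes it and $\phi=0$ elsewhere. Then $\Delta\phi$ equals $1$ at $p$ and vanishes on the other active sites. For a general active $p$, put $\phi=-1$ on the neighbor supplied by (T2), and cancel the effect on the other active sites, which are exposed.

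By superposition, any integer values of $\Delta\phi$ can be prescribed on the active set, with $\max|\phi|$ at most a constant times their maximum. Let $\phi^{(\kappa)}$ and $\phi^{(b)}$ produce $\kappa_p$ and $b_p$.

*Detuning the other sites:* Let $\sigma$ vanish on the active sites and equal a large constant $\sigma_0$ on all inactive sites but one. Choose the last value so that $\sum_p\sigma_p=0$. The nonzero eigenvalues of $\Delta$ are at least of order $L^{-2}$, so $\Delta\phi=\sigma$ has a rational solution of size $O(L^4)$.

Round this solution to integers and correct it on the active set as above. These steps change $\Delta\phi$ by $O(1)$, independently of $\sigma_0$. We obtain an integer function $\phi^{(0)}$ whose Laplacian vanishes exactly on the active sites.

*The third dimension:* For $d=2$, set $\eta=0$. For $d=3$, let $\eta$ have the components

$$
\eta_1=3(-1)^{x_3}+(-1)^{x_2}(1-\delta_{x_3,0}),\qquad\eta_2=(-1)^{x_3},\qquad\eta_3=0.
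$$

This field is divergence-free. Its curl vanishes on the plane $x_3=0$ and has magnitude at least $2$ on every other plaquette.

The field

$$
\bar n=\Omega^3\gamma\,\eta+\sum_p\big(\Omega^2\gamma\,\phi^{(0)}_p+\Omega\gamma\,\phi^{(\kappa)}_p+e\,\phi^{(b)}_p\big)\partial p
$$

satisfies Eq. (12) when $\Omega\ge C(K+L^4)$.

### C. Removing the plaquette term

Label moves by $a=(p,s)$, and put $\mu_a=s\,\partial p$ and $\nu_a=(\omega_p,s)$. Write $\hat\delta=\hat n-\bar n$, and let $\langle\cdot,\cdot\rangle$ be the inner product summed over links. For the electric term $\hat H_E$ of Eq. (4),

$$
[\hat H_E,\hat T_a]=\hat T_a\big(\nu_a+\langle\hat\delta,\mu_a\rangle+2\big).
$$

The operator $\hat R=\sum_a(w/\nu_a)\hat T_a$ is anti-Hermitian, with norm $O(L^d/\Omega)$. All the $\hat T_a$ commute and $\hat H_E$ is quadratic, so the Baker–Campbell–Hausdorff series terminates. The plaquette term cancels, and one finds exactly

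$$
e^{-\hat R}\hat H_{\rm Ab}e^{\hat R}=\hat H_E+\hat V_1+\hat V_2, \tag{13}
$$

$$
\hat V_1=\sum_a\frac w{\nu_a}\hat T_a\big(\langle\hat\delta,\mu_a\rangle+2\big),\qquad
\hat V_2=\frac{w^2}2\sum_{a,a'}\frac{\langle\mu_a,\mu_{a'}\rangle}{\nu_a\nu_{a'}}\hat T_a\hat T_{a'}.
$$

Both sums have $O(L^d)$ nonzero terms. The terms of $\hat V_2$ in which $a'$ undoes $a$ form a constant, which we drop. By Eq. (12), the remaining terms that involve an inactive plaquette have total norm $O(L^d/\Omega^3)$. Let $\hat V_2'$ be the rest.

### D. The resonant moves

On configurations, $\hat H_E=D(h)+\text{const}$. We now identify the terms of $\hat V_2'$ that conserve $\hat H_E$ when acting on a configuration.

Let $a=(q,s)$ and $a'=(p,s')$. Cancellation at order $\Omega$ requires $\kappa_q(\gamma,s)+\kappa_p(\gamma,s')=0$. For large $K$, the choice of $\gamma$ then forces $\kappa_p=\kappa_q$ and $s'=-s$. The case $p=q$ has been dropped, so $p$ and $q$ are neighbors.

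Let $o_p$ count the occupied neighbors of $p$ other than $q$, and define $o_q$ likewise. By (T1), both are at most $2$. The change in $\hat H_E$ is

$$
5+(s,e)\,\beta,\qquad \beta=b_q-b_p+5(h_q-h_p)-o_q+o_p. \tag{14}
$$

It vanishes only if $s=\pm e$ and $\beta=\mp5$, or if $N\ge3$ and $|\beta|=5(N-1)\ge10$.

Between different tracks, $|\beta|\ge19N-7>5N$, so neither case occurs. Within a track, $|\beta|\le8$, so $s=\pm e$. After exchanging $p$ and $q$ if necessary, we may take $s=e$. Since $|\beta-5(h_q-h_p)|\le3$, the condition $\beta=-5$ forces $h_p=1$, $h_q=0$, and

$$
b_q-o_q=b_p-o_p. \tag{15}
$$

These are exactly the moves of $\hat H_{\rm eff}$. Their amplitude in $\hat V_2'$ is

$$
-\frac{w^2}{(\omega_p,e)(\omega_q,e)}=-\frac J{\kappa^2}+O(\Omega^{-3}).
$$

Let $\Pi$ project onto the configurations with the initial value $E$ of $\hat H_E$, and define

$$
Z'=-(\hat H_E-E)^{-1}(1-\Pi)(\hat V_1+\hat V_2')\Pi.
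$$

The terms of $\hat V_1$ have size $O(1/\Omega)$ and denominators of order at least $\Omega$. The nonresonant terms of $\hat V_2'$ have size $O(\Omega^{-2})$. Their denominators are bounded below by a constant, because inner products of weights are rationals with a fixed denominator. Hence $\|Z'\|=O(L^d/\Omega^2)$.

On the range of $Z'$ every $\delta_l$ is $O(1)$, so $\hat V_1$ has norm $O(L^d/\Omega)$ there. It follows that

$$
(\hat H_E+\hat V_1+\hat V_2)(\Pi+Z')-(\Pi+Z')(E+\hat H_{\rm eff})=O(L^{2d}/\Omega^3).
$$

Equation (3), together with $\|e^{\pm\hat R}-1\|=O(L^d/\Omega)$, proves Lemma 2. ∎

## V. Quantum computation in gauge theories

We now build a computer from tracks. It uses a moving clock particle, as in Feynman's construction [19], and hopping conditioned by energy conservation, as in that of Lloyd and Terhal [20]. The circuit is encoded in the inverse of a matrix, an idea familiar from Ref. [21]. This lets us obtain negative and fractional gate entries from uniform hopping amplitudes.

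### A. Circuits as linear systems

The CNOT and NOT gates, together with the real rotations by $\pm\arccos(3/5)$, are universal for BQP [22]. Given an amplified BQP circuit, run it, copy its output to a fresh qubit, flip that qubit, and undo the circuit. The all-zero amplitude $\alpha$ of the result is the acceptance probability. It is therefore BQP-hard to distinguish $\alpha\in[0.9,1]$ from $\alpha\in[0,0.1]$.

We write each CNOT as a controlled-$Z$ gate, preceded on the target by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and followed by half that matrix. All gates are then rational, and every partial product has norm at most $\sqrt2$.

*Cells:* A cell is a bit, either blank or full. The operator $\sigma^+$ fills a blank cell and annihilates a full one, and $\sigma^-$ is its transpose. Let $\mathcal R$ be the state space of all cells, and let $|\varnothing\rangle$ be the all-blank state.

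Each segment $k$ of a qubit line between gates gets two cells, $(k,0)$ and $(k,1)$. While the segment is in use, the value $i$ is encoded by filling $(k,i)$ only. At other stages both cells are blank.

*Equations:* The unknowns are vectors in $\mathcal R$. The first equation is $F_0=|\varnothing\rangle$, and each step of the circuit relates a vector $F$ to the next one, $F'$. Initializing a qubit is $F'=\sigma^+_{k,0}F$. The final projection of a qubit onto $0$ is $F'=\sigma^-_{k,0}F$.

A one-qubit gate $G/q$, with $G$ an integer matrix and $q$ an integer, takes segment $k$ to $k'$ through

$$
x_i=\sigma^-_{k,i}F,\qquad q\,y_j=\sum_iG_{ji}x_i,\qquad F'=\sum_j\sigma^+_{k',j}y_j.
$$

A controlled-$Z$ gate takes segments $k_1,k_2$ to $k_1',k_2'$ through

$$
\begin{gathered}
x_i=\sigma^-_{k_1,i}F,\qquad x_i'=\sigma^+_{k_1',i}x_i,\qquad y_j=x_0'+(-1)^jx_1',\\
y_j'=\sigma^-_{k_2,j}y_j,\qquad F'=\sum_j\sigma^+_{k_2',j}y_j'.
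\end{gathered}
$$

Let $B$ be the matrix of this system, $r_0$ its first equation, and $v_0$ its last unknown. It is triangular with nonzero integer diagonal, and each $\sigma^+$ and each $\sigma^-$ appears at most once. Every step maps encoded states to encoded states by the intended gate, and its transpose acts as the transposed gate. Therefore the solutions of

$$
Bf=|r_0,\varnothing\rangle,\qquad B^{\mathsf T}\tilde f=|v_0,\varnothing\rangle \tag{16}
$$

have components of norm $O(1)$, and

$$
f(v_0)=\tilde f(r_0)=\alpha|\varnothing\rangle. \tag{17}
$$

*Making the system planar:* View $B$ as a bipartite graph of equations and unknowns, with edge labels $\pm1$ or $\pm\sigma^\pm$. Integer coefficients become parallel edges. We use three local replacements.

1. A node of high degree is split, by introducing copies of an unknown or partial sums of an equation. This makes all degrees at most three.
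2. An edge is replaced by a path of three edges, whose product of labels is minus the original label.
3. A crossing of two edges that carry unknowns $x$ and $y$ is replaced by the standard planar crossover [23],
$$x_1=x,\quad y_1=y,\quad z=x_1+y_1,\quad x'=z-y_1,\quad y'=z-x_1.$$
Here $x'$ and $y'$ continue the two edges. This graph is planar and has degrees at most three.

Each replacement adds a triangular block with diagonal entries $\pm1$, and the Schur complement of that block is the previous matrix. Taking a Schur complement commutes with transposition. Both solutions in Eq. (16) therefore extend to the new nodes, and Eq. (17) is preserved. Each new component is a signed sum of a bounded number of the original components, possibly acted on by $\sigma^\pm$, so it remains $O(1)$.

### B. The layout

One track, the *clock*, will carry the graph of $B$. Its offsets are zero except where stated below. Every other track has two neighboring sites: a *low* site with offset $20N$ and a *high* site with offset $20N+1$. Only the high site touches the clock track. By Eq. (15), the particle on such a track can hop exactly when the clock particle is next to its high site.

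*Realizing a cell:* A cell consists of two such tracks. In local coordinates their high sites are $(0,0)$ and $(3,0)$, and their low sites are $(-1,0)$ and $(4,0)$. The cell is blank when the left particle is low and the right one is high. It is full in the opposite case. Both states have the same energy.

The clock track passes above and below the cell, through two *ports*:

| | $x=-1$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|
| $y=2$ | | $0$ | | | $0$ | |
| $y=1$ | | $0$ | $-1$ | $-1$ | $0$ | |
| $y=0$ | low | high | | | high | low |
| $y=-1$ | | $1$ | $1$ | $1$ | $1$ | |
| $y=-2$ | | $0$ | | | $0$ | |

The numbers are clock offsets, and empty entries are inactive. Four leads continue vertically from $(0,\pm2)$ and $(3,\pm2)$. A port that the circuit does not use is omitted.

Apply Eq. (15) at the corners of the ports. At $(0,1)$ or $(3,1)$, the clock particle is connected only to the lead if the adjacent high site is empty, and only to the interior of the port if it is occupied. At $(0,-1)$ and $(3,-1)$ these two cases are interchanged.

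The upper port can thus be entered from the left only when the cell is blank, and from the right only when it is full. The allowed moves form a single path of seven steps:

$$
(0,2)\to(0,1)\overset{*}{\to}(0,1)\to(1,1)\to(2,1)\to(3,1)\overset{*}{\to}(3,1)\to(3,2).
$$

In the starred steps the adjacent cell particle hops. This path fills the cell, and eliminating its six interior vertices gives an edge labeled $-\sigma^+$. The lower port, traversed from left to right, likewise gives $-\sigma^-$.

*Drawing the graph:* Draw the graph of $B$ so that the two edges belonging to each cell pass through its ports, with the unknown on the left-hand end. Subdivide edges and remove the polynomially many crossings as in Sec. V A.

A plane graph of degree at most four has an orthogonal grid drawing that preserves its embedding, has polynomial area, and can be found in polynomial time [24]. We apply this with each cell treated as a vertex. Dilating the drawing by a large constant leaves room for the following adjustments, with nodes, bends, and cells kept at least five sites apart.

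Unknowns and cell origins are placed on even sites, and equations on odd sites. Every edge then becomes a path of odd length $2k+1$, where a port counts as seven steps. By replacement 2, this path carries the sign $(-1)^k$. A rectangular detour of depth five adds ten steps and reverses the sign, so every label can be set as required.

The nodes $r_0$ and $v_0$ have degree one. At each of them we continue the path in a straight line by a two-site track, high site first. These two *triggers* have $\kappa=K$. All other tracks have $\kappa=1$.

*Checking the conditions:* Condition (T1) holds by the choice of offsets. For (T2), note that exposed sites satisfy it trivially. All sites are exposed except possibly the following.

- The first site on the stem of a T-junction. Take for $q$ either of its inactive neighbors.
- The high site $(0,0)$ of a cell. Take $q=(-1,0)$.
- The port site $(0,1)$. Take $q=(-1,1)$.
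- The port site $(1,1)$. Take $q=(1,2)$.
- The mirror images of the last three.

In each case the only other active site involved is exposed. It is, respectively, a site on the bar of the T, the low site, the low site, and the lead site $(0,2)$.

### C. Reading out the amplitude

Let $|{\rm in},z\rangle$ be the configuration with the clock at $r_0$, the trigger there high, the other trigger low, and the cells in state $z$. Define $|{\rm out},z\rangle$ in the same way at $v_0$. In either configuration the only allowed move is to lower the raised trigger.

On the configurations reachable from $|{\rm in}\rangle\equiv|{\rm in},\varnothing\rangle$, we therefore have

$$
\hat H_{\rm eff}=-J\Big[\Gamma+\epsilon\sum_z\big(|{\rm in},z\rangle\langle r_0,z|+|{\rm out},z\rangle\langle v_0,z|+{\rm H.c.}\big)\Big],\qquad\epsilon=K^{-2}. \tag{18}
$$

Here $\Gamma$ is the adjacency matrix of the configurations with both triggers low. It is bipartite, and its off-diagonal block reduces to $B$ by the eliminations described above.

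Equation (16) thus gives a vector $f$ on the even vertices and a vector $\tilde f$ on the odd vertices, with

$$
\Gamma f=|r_0,\varnothing\rangle,\qquad\Gamma\tilde f=|v_0,\varnothing\rangle.
$$

There are at most $L^2$ clock sites, each carrying a component of norm $O(1)$. Hence $\|f\|,\|\tilde f\|=O(L)$. Writing $|{\rm out}\rangle=|{\rm out},\varnothing\rangle$, Eqs. (17) and (18) give the exact relations

$$
\hat H_{\rm eff}\big(|{\rm in}\rangle-\epsilon f\big)=J\epsilon^2\alpha|{\rm out}\rangle,\qquad
\hat H_{\rm eff}\big(|{\rm out}\rangle-\epsilon\tilde f\big)=J\epsilon^2\alpha|{\rm in}\rangle.
$$

Apply Eq. (3) to the two vectors in parentheses, with $\hat H'=J\epsilon^2\alpha\,\sigma^x$. The residual is $O(J\epsilon^3L)$, so

$$
e^{-i\hat H_{\rm eff}t}|{\rm in}\rangle=\cos(J\epsilon^2\alpha t)|{\rm in}\rangle-i\sin(J\epsilon^2\alpha t)|{\rm out}\rangle+O\big(\epsilon L(1+J\epsilon^2t)\big). \tag{19}
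$$

### D. Proof of the theorem

*Hardness:* Given a circuit, construct the layout on a lattice whose side $L$ is polynomial in the circuit size and larger than a suitable constant. Choose

$$
K=L,\qquad\Omega=L^{2d+5},\qquad M=\Omega^{14},\qquad t=\frac\pi{2J\epsilon^2}=O(\Omega^2L^4).
$$

The Abelian initial field has size $n_0=O(\Omega^3)$. The errors in Eqs. (5), (11), and (19) are then each $O(1/L)$. Rounding the time to an integer in the original units changes the angle in Eq. (19) by $O(J)$, which is negligible.

Take the flux state $W|{\rm in}\rangle$ as input. Let $\ell$ be a link between the high site of the output trigger and an inactive plaquette. Its irrep differs between $W|{\rm in}\rangle$ and $W|{\rm out}\rangle$, so

$$
P(t)=\sin^2(\pi\alpha/2)+O(1/L). \tag{20}
$$

The leading term exceeds $0.97$ for $\alpha\ge0.9$ and is below $0.03$ for $\alpha\le0.1$. The Loschmidt echo is $\cos^2(\pi\alpha/2)+O(1/L)$, and BQP is closed under complement. All inputs have polynomial magnitude and are computed in polynomial time. Both problems are therefore BQP-hard.

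*Membership:* This direction is known, with much better bounds [3–6], and we sketch the standard argument. The commutator of $\hat H$ with $|\hat\lambda_l|$ is bounded. As in Eq. (9), a cutoff $|\lambda_l|\le\lambda_{\max}$ then causes an error

$$
O\Big(L^{2d}(1+t)\big(\max_l|\lambda_l|+t\big)/\lambda_{\max}\Big),
$$

so a polynomial cutoff suffices. For fixed $N$, each truncated link space has polynomial dimension, and the Clebsch–Gordan coefficients are computable in polynomial time. The flux state is a product over sites of vectors in spaces of polynomial dimension, so it can be prepared efficiently. Product formulas implement the evolution [25]. One then measures the link, or undoes the preparation to obtain the echo. ∎

### E. Open questions

The hard instances are specially designed, and their energy density grows polynomially with $L$. We have not shown hardness for the electric vacuum, for typical states, or at bounded energy density. The construction also needs plaquettes, so it does not cover the $(1+1)$D Schwinger model. Finally, the exponents in Sec. V D were chosen for a short proof and are far too large for an experiment.

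## VI. Outlook

A single homogeneous Kogut–Susskind Hamiltonian, including that of lattice quantum chromodynamics at any fixed coupling, is a universal quantum computer programmed by its initial state. This answers the worst-case form of the question raised in Ref. [1]. Unless BPP = BQP, no classical method can predict even one link's dynamics in polynomial time for all electric-basis quenches. This applies to tensor networks and sampling algorithms alike.

The result also limits what fragmentation [15] can offer a classical simulator. Large fields suppress many processes, but the remaining ones are computationally universal on polynomial time scales. The mechanism operates at the lattice scale. Whether similar hardness holds for low-energy states near the continuum limit, such as colliding hadrons, remains open.

## References

[1] J. C. Halimeh, N. Mueller, J. Knolle, Z. Papić, and Z. Davoudi, arXiv:2509.03586.

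[2] J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).

[3] T. Byrnes and Y. Yamamoto, Phys. Rev. A **73**, 022328 (2006).

[4] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum **6**, 816 (2022).

[5] M. Rhodes, M. Kreshchuk, and S. Pathak, PRX Quantum **5**, 040347 (2024).

[6] A. Schmidhuber and A. W. Harrow, arXiv:2612.37677.

[7] D. Fang and Y. Tong, arXiv:2611.26720.

[8] S. P. Jordan, H. Krovi, K. S. M. Lee, and J. Preskill, Quantum **2**, 44 (2018).

[9] G. De las Cuevas, W. Dür, M. Van den Nest, and M. A. Martin-Delgado, arXiv:1104.2517.

[10] A. Kay, arXiv:0801.3228.

[11] D. Nagaj and P. Wocjan, Phys. Rev. A **78**, 032311 (2008).

[12] G. Dünnweber, J. I. Cirac, G. Styliaris, and R. Trivedi, arXiv:2612.05978.

[13] A. M. Childs, D. Gosset, and Z. Webb, Science **339**, 791 (2013).

[14] J. Xu, X. Yuan, and Q. Zhao, arXiv:2606.30396.

[15] A. N. Ciavarella, C. W. Bauer, and J. C. Halimeh, Phys. Rev. D **112**, L091501 (2025).

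[16] B. Simon, Commun. Math. Phys. **71**, 247 (1980).

[17] See M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. **64**, 139 (2015).

[18] S. Moudgalya, A. Prem, R. Nandkishore, N. Regnault, and B. A. Bernevig, arXiv:1910.14048.

[19] R. P. Feynman, Optics News **11**, 11 (1985).

[20] S. Lloyd and B. M. Terhal, New J. Phys. **18**, 023042 (2016).

[21] A. W. Harrow, A. Hassidim, and S. Lloyd, Phys. Rev. Lett. **103**, 150502 (2009).

[22] L. M. Adleman, J. DeMarrais, and M.-D. A. Huang, SIAM J. Comput. **26**, 1524 (1997); Y. Shi, Quantum Inf. Comput. **3**, 84 (2003).

[23] W. F. McColl, IEEE Trans. Comput. **C-30**, 223 (1981).

[24] R. Tamassia, SIAM J. Comput. **16**, 421 (1987).

[25] S. Lloyd, Science **273**, 1073 (1996).
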